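\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
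\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title[Polynomial bounds for division fields and Brauer groups]{Polynomial bounds for abelian division fields and for Brauer groups of product Kummer \& abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V\'arilly-Alvarado and Viray showed that uniform bounds for the odd part of the Brauer groups of certain abelian and Kummer surfaces are equivalent to uniform bounds for the odd levels of abelian division fields of non-CM elliptic curves. We prove such bounds unconditionally, and at all primes, over number fields in which no subfield is quadratic over another, for surfaces whose N\'eron-Severi classes are defined over the ground field. This covers all fields of odd degree and all primitive fields of degree at least $3$. The bounds are effective, polynomial in the degree $r$, and independent of the N\'eron-Severi lattice. Over an arbitrary number field, the Brauer bound holds in the form $O_\eps(r^{4+\eps})$ when the conjugates of the underlying elliptic curve are pairwise non-isogenous. We also strengthen the original equivalence over every field of characteristic $0$.
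\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a K3 surface, or a torsor under an abelian surface, over a number field $k$. The transcendental Brauer group $\Br Y/\Br_1Y$ is finite by a theorem of Skorobogatov and Zarhin~\cite{SZ08}. We are concerned with how large it can be.

\begin{question}
As $Y$ varies in a family, is $\#(\Br Y/\Br_1Y)$ bounded in terms of $[k:\Q]$? Is it bounded by a polynomial in $[k:\Q]$?
\end{question}

We work with the families studied by V\'arilly-Alvarado and Viray~\cite{VAV}. Let $E$ and $E'$ be non-CM complex elliptic curves joined by a cyclic isogeny of degree $d$. Write $\mathscr A_d$ for the class of torsors $Y$, of any period, under abelian surfaces with $\NS\ov Y\cong\NS(E\times E')$. Write $\mathscr K_d$ for the class of K3 surfaces $X$ with $\NS\ov X\cong\NS\Kum(E\times E')$. For fixed $d$, \cite[Thm.~1.3]{VAV} proves the equivalence of three boundedness statements: one for the odd part of the Brauer group on $\mathscr K_d$, one for the members of $\mathscr A_d$ of period at most $2$, and one for the odd levels of abelian division fields. It leaves all three open.

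Call a surface \textsf{split} if the Galois group acts trivially on its geometric N\'eron-Severi group. A split surface in either family has an associated elliptic curve over $k$ (Lemma~\ref{lem:split}). For a non-CM curve $E/k$, let $k_E\subseteq k$ be the field of moduli of its isogeny class, that is, the fixed field of
\[
\{\sigma\in\mathrm{Gal}(\Qbar/\Q): E^\sigma\text{ is isogenous to }E\text{ over }\Qbar\}.
\]
A \textsf{quadratic step} in $k$ is a pair of subfields $k_0\subset k_1\subseteq k$ with $[k_1:k_0]=2$. Fields of odd degree have none. Neither do fields of degree at least $3$ whose only proper subfield is $\Q$. Our main result is the following.

\begin{thm}\label{thm:main}
There are effectively computable absolute constants $C$ and $A$ such that the following hold over every number field $k$ of degree $r$ with no quadratic step.
\begin{enumerate}
\item[\textbf{(K3)}] For all $d$ and all split $X/k\in\mathscr K_d$, we have $\#(\Br X/\Br_0X)\le Cr^A$.
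\item[\textbf{(Ab)}] For all $d$ and all split $Y/k\in\mathscr A_d$, we have $\#(\Br Y/\Br_1Y)\le Cr^A$.
\item[\textbf{(EC)}] If $E/k$ is a non-CM elliptic curve and $k(E_n)/k$ is abelian, then $n\le Cr^A$.
\end{enumerate}
More generally, each bound holds whenever $k$ contains no quadratic extension of $k_E$, where $E$ is the curve in question or the curve associated with the surface.
\end{thm}

The proof gives $A=500$; we have not tried to optimize this. The exponent is much smaller when $E$ does not come, even up to isogeny, from a smaller field. In that case $k$ is arbitrary.

\begin{thm}\label{thm:minimal}
Let $E$ be a non-CM elliptic curve over a number field $k$ of degree $r$, and suppose that $k_E=k$. Let $\eps>0$.
\begin{enumerate}
\item If $k(E_n)/k$ is abelian, then $n\ll_\eps r^{8/3+\eps}$. If $n$ is also squarefree, then $n\ll_\eps r^{2+\eps}$.
\item If $X/k\in\mathscr K_d$ and $Y/k\in\mathscr A_d$ are split, with associated curve $E$, then
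\[
\#(\Br X/\Br_0X),\quad \#(\Br Y/\Br_1Y)\ \ll_\eps\ r^{4+\eps}.
\]
\end{enumerate}
\end{thm}

Our last result concerns the equivalence itself. It needs no splitting hypothesis, and it removes from \cite[Thm.~1.3]{VAV} the restriction to odd torsion, the restriction on the period, and the dependence on $d$. A subscript $\Sigma$ denotes the part of a group or an integer supported on a set of primes $\Sigma$.

\begin{thm}\label{thm:equiv}
Let $F$ be a field of characteristic $0$ and let $\Sigma$ be any set of primes. The following are equivalent, where $k$ ranges over the extensions of $F$ of degree at most $r$.
\begin{enumerate}
\item For each $r$, $\#(\Br X/\Br_0X)_\Sigma$ is bounded over all $k$, $d$ and $X/k\in\mathscr K_d$.
\item For each $r$, $\#(\Br Y/\Br_1Y)_\Sigma$ is bounded over all $k$, $d$ and $Y/k\in\mathscr A_d$.
\item For each $r$, $n_\Sigma$ is bounded over all $k$, all non-CM $E/k$, and all $n$ with $k(E_n)/k$ abelian.
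\end{enumerate}
All three follow from \textup{(1)} or \textup{(2)} for a single value of $d$.
\end{thm}

\begin{remarks}\hfill
\begin{enumerate}
\item[(i)] We do not prove \textbf{(EC)} for all number fields. If the mod $p$ image of $E/k_0$ normalizes a Cartan subgroup, then it becomes abelian over a quadratic extension of $k_0$. The excluded case therefore contains the non-split Cartan case of Serre's uniformity question. The same problem arises for non-split surfaces, through products of $E$ with its quadratic twists.
\item[(ii)] Some power of $r$ is needed in Theorem~\ref{thm:main}. The curve $X_0(p^2)$ has a rational point and genus $O(p^2)$, so it carries a function of odd degree $O(p^2)$ over $\Q$. The fibers of this function yield non-CM curves with abelian $p$-division field in odd degree $O(p^2)$.
\end{enumerate}
\end{remarks}

\subsection{Earlier work toward a uniform bound}

\subsubsection{Brauer groups}
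For a fixed prime $\ell$, the $\ell$-primary parts on these families are bounded in \cite[Thm.~1.5 and Cor.~1.6]{VAV}. Cadoret and Charles~\cite{CC} extended this to general one-parameter families. These bounds rest on Faltings' theorems and are ineffective. Bounds at all primes are known for CM surfaces, by Orr and Skorobogatov~\cite{OS}; explicit ones in Picard rank $20$ are given in~\cite{BJN}.

\subsubsection{Abelian division fields}
Gonz\'alez-Jim\'enez and Lozano-Robledo~\cite{GL} showed that $n\le8$ over $\Q$. Over a fixed number field without rationally defined CM, prime levels were bounded under GRH by Allen and Genao~\cite{AG}, and unconditionally by Kim~\cite{Kim}. Their constants depend on the field, not only on its degree. Bounds of Masser--W\"ustholz type~\cite{MW} are polynomial in the degree, but also depend on the height of $E$.

\subsubsection{Conditional and announced results}
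Turcas~\cite{Tur} deduces from the Bombieri--Lang conjecture an ineffective uniform open image theorem in bounded degree. This would give the three statements of Theorem~\ref{thm:equiv} for $F=\Q$. According to \cite[\S1.4]{Tur}, Alp\"oge has announced a proof of that conjecture, together with a bound $p\ll r^4$ for exceptional primes; the proofs are not included in the announcement. We use none of this. As stated there, these results do not give a polynomial bound for composite levels or for Brauer groups.

\subsection{Outline}
In \S\ref{sec:brauer} we bound Brauer groups in terms of the ring generated by the Galois action on the Tate module, and we prove Theorem~\ref{thm:equiv}. If this ring is small, then $E$ gives a rational divisor $D$ of low degree on a modular curve of large genus. We study the generating series of the heights $\pair D{T_nD}$, as Gross and Zagier~\cite{GZ} did for Heegner divisors. The integral of this series along the imaginary axis vanishes, because the winding quotient used by Merel~\cite{Mer} has rank zero. We show that the integral is positive.

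Playing a lower bound for heights against a bound for ranks is the idea of the Manin--Demjanenko method~\cite{Man}. Our height estimates come from a form of Mumford's inequality~\cite{Mum} that is uniform in the level (\S\ref{sec:heights}) and from the functional equation of the series (\S\ref{sec:hecke}). We combine them in \S\ref{sec:rings}. Theorems~\ref{thm:main} and~\ref{thm:minimal} are proved in \S\ref{sec:final}.

\subsection{Background and notation}
We write $\Gamma_k$ for the absolute Galois group of $k$, and $\Br_0\subseteq\Br_1\subseteq\Br$ for the constant, algebraic and full Brauer groups. Implied constants are absolute unless indicated, and all are effective. The number of primes dividing $N$ is $\omega(N)$; recall that $2^{\omega(N)}=N^{o(1)}$.

For an elliptic curve $E/k$, put $TE=\varprojlim E_n$ and $VE=TE\otimes\Q$. Let $R(E/k)\subseteq\End TE$ be the closed $\Zh$-span of the image of $\Gamma_k$, and let $N(E/k)$ be its index. If $k$ is a number field and $E$ is non-CM, this index is finite by Serre's open image theorem~\cite{Ser}.

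An element $x\in\Mat_2(\Z/n\Z)$ is \textsf{regular} if it is non-scalar modulo every prime dividing $n$. It then has a cyclic vector, so its centralizer is the commutative ring $(\Z/n\Z)[x]$, of index $n^2$. We call $n$ a \textsf{toric level} of $E/k$ if $\Gamma_k$ commutes with a regular element of $\End E_n$. This is the ``liftable abelian'' condition of the corrigendum to~\cite{VAV}. It implies that $k(E_n)/k$ is abelian.

\section{Bounds on the Brauer group in terms of the Tate module}\label{sec:brauer}

In this section $k$ is any field of characteristic $0$. The aim is the following comparison, in which $d$ does not appear.

\begin{prop}\label{prop:brauer}
Let $Y/k$ be a split surface in $\mathscr A_d$ or $\mathscr K_d$, with associated curve $E$.
\begin{enumerate}
\item If $(\Br\ov Y)^{\Gamma_k}$ has an element of order $n$, then $n/\gcd(2,n)$ is a toric level of a curve that is $k$-isogenous to $E$.
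\item If $N(E/k)$ is finite, then $\#(\Br\ov Y)^{\Gamma_k}\le8N(E/k)$.
\end{enumerate}
\end{prop}

We first construct the associated curve.

\begin{lemma}\label{lem:split}
For $Y$ as above there is a cyclic $k$-isogeny $\phi\colon E\to E'$ of degree $d$ between non-CM curves such that $\Br\ov Y\cong\Br(\ov E\times\ov E{}')$ as Galois modules.
\end{lemma}

\begin{proof}
Suppose that $Y$ is a torsor under $A$. Translations act trivially on cohomology, so we may replace $Y$ by $A$. By \cite[Lemma~2.8]{VAV}, $\ov A$ is a product of two non-CM curves with a cyclic isogeny $\phi$ of degree $d$. An elliptic subgroup is determined by its class, so both factors are defined over $k$. So is $\phi$, since the group of homomorphisms between the factors is a summand of $\NS\ov A$.

Now let $Y\in\mathscr K_d$. By \cite[\S2]{VAV}, $\ov Y$ is the Kummer surface of such a product. Every smooth rational curve on $\ov Y$ is determined by its class, hence is defined over $k$. The image of the first factor meets the exceptional curve over the origin in one point. Thus $Y(k)\ne\emptyset$ and $\Pic Y=\Pic\ov Y$. The sum of the sixteen exceptional curves is therefore divisible by $2$ over $k$. Taking the double cover and contracting the ramification curves gives an abelian surface $A/k$ with $Y\cong\Kum A$. This surface is split, and $\Br\ov Y\cong\Br\ov A$ by \cite[Prop.~1.3]{SZ12}.
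\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:brauer}]
The Kummer sequence and the K\"unneth formula give
\[
\Br\ov Y\cong\bigl(\Hom(TE,TE')/\Zh\phi\bigr)\otimes\Q/\Z;
\]
see \cite[\S3]{SZ12}. Identify $VE$ with $VE'$ by $\phi$, and choose a basis with $TE=\langle e_1,e_2\rangle$ and $TE'=\langle e_1,e_2/d\rangle$. Then
\[
\mathcal O:=\End TE\cap\End TE'=\begin{pmatrix}\Zh&d\Zh\\ \Zh&\Zh\end{pmatrix}.
\]
Modulo scalars, $\mathcal O$ and $d\Hom(TE,TE')$ coincide. Hence $\Br\ov Y\cong\End VE/(\mathcal O+\Af)$, with $\Gamma_k$ acting by conjugation.

Let $x$ represent an invariant class. For $g\in\Gamma_k$, the element $gxg^{-1}-x$ lies in $\mathcal O+\Af$ and has trace $0$, so it lies in $\frac12\mathcal O$. Writing $R=R(E/k)$, and $\mathcal O_0$ for the trace zero part of $\mathcal O$, we obtain
\begin{equation}\label{eq:bracket}
[R,2x]\subseteq\mathcal O_0.
\end{equation}

(1) Put $n'=n/\gcd(2,n)$. After adding a scalar, $y=2n'x$ lies in $\mathcal O$, and $y\notin\Zh+p\mathcal O$ for $p\mid n'$. So one of $y_{11}-y_{22}$, $y_{21}$, $y_{12}/d$ is a unit at $p$. It follows that $y$ is non-scalar modulo $p$ on $T_pE$ or on $T_pE'$. Choosing the appropriate lattice at each $p$ gives a curve $E''$ that is $k$-isogenous to $E$. On $E''_{n'}$ the element $y$ is regular, and it commutes with $\Gamma_k$ by \eqref{eq:bracket}.

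(2) The bracket identifies $\bigwedge^2(\End VE/\Af)$ with the trace zero matrices, and it sends $\bigwedge^2(\mathcal O/\Zh)$ to a lattice of index $d$ in $\mathcal O_0$. Put $W=R/\Zh$. Choose a basis $w_1,w_2,w_3$ of $W$ such that $\mathcal O_0$ has basis
\[
[w_2,w_3]/c_1,\quad [w_3,w_1]/c_2,\quad [w_1,w_2]/c_3,\qquad c_1\mid c_2\mid c_3.
\]
Then $c_1c_2c_3=d[\mathcal O:R]^2$. Modulo scalars, the lattice $\{z:[W,z]\subseteq\mathcal O_0\}$ has basis $w_1/c_2$, $w_2/c_1$, $w_3/c_1$. Its index over $\mathcal O/\Zh$ is
\[
c_1^2c_2/[\mathcal O:R]\le d[\mathcal O:R]=N(E/k).
\]
By \eqref{eq:bracket} this bounds the order of $2(\Br\ov Y)^{\Gamma_k}$. The $2$-torsion of $\Br\ov Y$ has order $8$.
\end{proof}

The next lemma is a variant of \cite[Prop.~5.5]{VAV}.

\begin{lemma}\label{lem:abelian}
If $k(E_n)/k$ is abelian, then $E/k$ has a toric level $m$ with $m\mid n\mid m^2$, and $N(E/k)\ge n^{3/2}$. If $n$ is squarefree, then $N(E/k)\ge n^2$.
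\end{lemma}

\begin{proof}
We may assume that $n=p^a$. Let $b\le a$ be maximal such that $\Gamma_k$ acts by scalars modulo $p^b$. If $b\ge a/2$, take $m=p^b$; the index is at least $p^{3b}$.

Otherwise, write the elements of the image as $\alpha+p^by$ with $\alpha$ scalar. One of these $y$, say $x$, is regular, and $p^{2b}[x,y]\equiv0\pmod{p^a}$ for all the others. So $m=p^{a-b}$ is a toric level, and the image lies in $\Z_p+p^b\Z_px+p^{a-b}\Mat_2(\Z_p)$. This lattice has index $p^{2a-b}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equiv}}
Assume (3). Finite subgroups of $\GL_{19}(\Z)$ have bounded order, so every surface $Y$ in either family splits over an extension of absolutely bounded degree. Proposition~\ref{prop:brauer}(1) then bounds the exponent of $(\Br Y/\Br_1Y)_\Sigma$. This group embeds in $\Br\ov Y\cong(\Q/\Z)^3$, so its order is bounded. For K3 surfaces, $\#(\Br_1/\Br_0)$ is absolutely bounded \cite[Lemma~6.4]{VAV}. This proves (1) and (2).

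Conversely, fix $d$ and suppose that $k(E_n)/k$ is abelian. Let $m$ be as in Lemma~\ref{lem:abelian}, with regular element $x$. After an extension of degree at most $d^2$, there is a cyclic isogeny $\phi\colon E\to E'$ of degree $d$. Put $A=E\times E'$. By \cite[Prop.~3.3]{SZ12}, the group $\Hom_{\Gamma_k}(E_m,E'_m)/\langle\phi\rangle$ embeds in $\Br A/\Br_1A$. Composing with $\phi^\vee$ shows that $\phi\circ x$ gives a class $\alpha$ whose order is divisible by $m/\gcd(d,m)$. Hence (2) for this $d$ implies (3).

Next, corestrict $\alpha$ along the double cover $\pi$ from the blow-up of $A$ at $A_2$ to $X=\Kum A$. Since $[-1]$ acts trivially on $\Br\ov A$, the class $\pi^*\pi_*\alpha$ is geometrically equal to $2\alpha$. So $\Br X/\Br_1X$ has an element of order divisible by $m/\gcd(2d,m)$. Hence (1) for this $d$ also implies (3).\qed

\section{Heights on modular curves}\label{sec:heights}

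Let $H\subseteq\GL_2(\Zh)$ be an open subgroup that contains the scalars. Let $M$ be a multiple of $12$ and of the level of $H$. Write $X_H$ for the compactified modular curve over $\Q$, whose noncuspidal points are the pairs $(E,\alpha\colon\Zh^2\cong TE)$ modulo $H$. Its geometric components are conjugate. In \S\S\ref{sec:heights}--\ref{sec:rings}, $n$ denotes the degree of $j$ on a component and $g_H$ denotes the genus of a component.

For $x\in X_H(\Qbar)$, let $[x]\in\Pic^0(\ov X_H)\otimes\Q$ be the class of $x$ minus a cusp on the same component. By the Manin--Drinfeld theorem the choice of cusp does not matter. The map $x\mapsto[x]$ commutes with Galois conjugation, with Hecke correspondences, and with pullback and pushforward between modular curves. It kills the fibers of $j$ on each component. Write $\pair xy$ for the N\'eron--Tate pairing of $[x]$ and $[y]$, extended bilinearly. It vanishes for points on different components. Write $h(x)$ for the absolute logarithmic Weil height of $j(x)$.

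Let $B_2$ and $B_3$ be the divisors of elliptic points, that is, of the points over $1728$ and over $0$ at which $j$ is unramified. For a prime $\ell\nmid M$, let $i_\ell(x,y)\ge0$ be the intersection multiplicity above $\ell$ on the smooth model. We normalize it so that, for disjoint divisors defined over $\Q$, it is $\log\ell$ times their intersection number over $\Z_\ell$.

\begin{thm}\label{thm:heights}\hfill
\begin{enumerate}
\item If $x\ne y$ and $\ell\nmid M$, then
\[
\pair xy\le\frac{h(x)+h(y)+O(\log M)}{n}-i_\ell(x,y).
\]
\item If $j(x)\notin\{0,1728,\infty\}$, then
\[
\pair xx\ge\frac{2g_H-2}{n}\,h(x)+\tfrac12\pair x{B_2}+\tfrac23\pair x{B_3}-O(\log M).
\]
\end{enumerate}
\end{thm}

\subsection{Green functions}
Let $C$ be a geometric component. Sums over $v$ run over the places of a sufficiently large number field $K$, with weights $[K_v:\Q_v]/[K:\Q]$. Let $\mu_v$ be $n^{-1}$ times the pullback under $j$ of the equilibrium measure of the unit disc. This is a probability measure on the complex or Berkovich analytification of $C$. Let $G_v(x,y)$ be its Green function~\cite{Thu,Zha}. It is symmetric, has a positive logarithmic pole on the diagonal, is otherwise harmonic off the support of $\mu_v$, and has $\mu_v$-mean zero. On disjoint divisors of degree zero, $-\sum_vG_v$ is the N\'eron--Tate pairing.

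For a finite map $\pi\colon C'\to C$ over the $j$-line, uniqueness of Green functions gives
\begin{equation}\label{eq:push}
G_v(\pi x',y)=G'_v(x',\pi^*y).
\end{equation}
On the $j$-line itself, the Green function is $\log^+|z|_v+\log^+|z'|_v-\log|z-z'|_v$. Representing $[x]$ and $[y]$ by means of the fibers of $j$ over two roots of unity, we find
\begin{equation}\label{eq:pairing}
\pair xy=\frac{h(x)+h(y)}n-\sum_vG_v(x,y)\qquad(x\ne y\text{ in }C).
\end{equation}
For finite $v\nmid M$, $G_v$ is the intersection multiplicity on the smooth model.

\begin{lemma}\label{lem:green}
There are $c_v\ge0$, equal to $0$ for finite $v\nmid M$, such that $G_v\ge-c_v/n$ and $\sum_vc_v\ll\log M$.
\end{lemma}

\begin{proof}
By \eqref{eq:push} we may take $C$ to be a component of $X(M)$. By the minimum principle and symmetry, it is enough to bound $G_v(x,y)$ for $x$ and $y$ in the support of $\mu_v$.

Let $v$ be archimedean. We use the heat kernel $K_t$, as in~\cite{JK}. The hyperbolic area is $V=\pi n/3$, and the hyperbolic Green function is $G^{\rm hyp}=2\pi\int_0^\infty(K_t-1/V)\,dt$. Putting $\psi(x)=\int G^{\rm hyp}(x,\cdot)\,d\mu_v$, we have
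\[
G_v(x,y)=G^{\rm hyp}(x,y)-\psi(x)-\psi(y)+\textstyle\int\psi\,d\mu_v.
\]
The sum of $K_t(x,\cdot)$ over a fiber of $j$ is the heat kernel of level $1$. Hence $\psi=O(1/n)$ and $K_1(x,x)=O(1)$ on the support of $\mu_v$. Selberg's bound $\lambda_1\ge3/16$~\cite{Sel} and the Cauchy--Schwarz inequality give $|K_t(x,y)-1/V|\ll e^{-3t/16}$ there, for $t\ge1$. Use this for $t\ge16\log M$, and use $K_t\ge0$ for smaller $t$. Since $n\le M^3$, we get $G_v\ge-O(\log M)/n$.

Now let $v\mid p$, where $M=p^aM'$ with $a\ge1$ and $p\nmid M'$. Note that $M'\ge3$. The Katz--Mazur model over $\Z[\zeta_M]$ is regular and finite over the $j$-line. Its geometric fiber at $v$ is reduced. It has $q=p^a+p^{a-1}$ components $C_i$, which $\SL_2(\Z/M\Z)$ permutes transitively, and every component passes through every supersingular point \cite[Thm.~13.7.6 and \S13.8]{KM}. The number of supersingular points is $S=(p-1)\#\SL_2(\Z/M'\Z)/24$.

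Thus $\mu_v$ is the uniform measure on the $q$ corresponding points of the Berkovich curve. The matrix of values of $G_v$ at these points is $e^{-1}(\log p)\Lambda^+$. Here $e=p^a-p^{a-1}$ is the ramification index, and $\Lambda^+$ is the pseudo-inverse of $\Lambda=(-C_i\cdot C_j)$.

Let $U$ be the matrix with all entries $1$. Since $C_i\cdot C_j\ge S$ for $i\ne j$, we can write $\Lambda=S(qI-U)+\Lambda'$, where $\Lambda'$ is the Laplacian of a graph with nonnegative weights. Checking on the constant vectors and on their orthogonal complement gives
\[
\Lambda^+=(SqI+\Lambda')^{-1}-\frac{U}{Sq^2}.
\]
The first term equals $\int_0^\infty e^{-Sqt}e^{-t\Lambda'}dt$, so its entries are nonnegative. Finally $eSq^2=n(p^2-1)/(12p)\ge n/12$. We may therefore take $c_v=12\log p$.
\end{proof}

Put $z_0=j$, $z_{1728}=j-1728$ and $z_\infty=1/j$.

\begin{lemma}\label{lem:discs}
There are $\rho_v\le1$ with $\sum_v\log\rho_v^{-1}\ll\log M$ such that the following holds. The three discs $D_{a,v}=\{|z_a|_v<\rho_v\}$ are disjoint, and their preimages avoid the support of $\mu_v$. Each component of $j^{-1}(D_{a,v})$ is an open disc, on which $j$ is given by $t\mapsto t^e$ in suitable coordinates centered over $a$.
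\end{lemma}

\begin{proof}
At archimedean places take $\rho_v=1/2000$. Let $v\mid p$. It suffices to find, over a cover $t\mapsto t^{e_a}$ of the punctured disc $D_{a,v}$, an elliptic curve with the given $j$-invariant and with constant $M$-torsion. Every component is then an intermediate cover.

For $a=\infty$, use the Tate curve with parameter $t^M$. For $a=1728$ and $a=0$, use $y^2=x^3+x+t$ and $y^2=x^3+tx+1$. These have smooth models over $\mathcal O_{\mathbb C_p}[[t]]$, after a fixed rescaling of $t$ if $p\le3$. If $p\nmid M$, their $M$-torsion is \'etale, hence constant on $|t|_v<1$.

If $p\mid M$, lift an $M$-torsion point of the central fiber to a section $P(t)$. Then $MP(t)$ lies in the formal group and has parameter divisible by $t$. On $|t|_v<|p^2M|_v$ it can be divided by $M$, using the logarithm and exponential. Subtracting the result from $P(t)$ gives a torsion section. So $\rho_v=|M|_v^c$ works at all finite places, for an absolute constant $c$.
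\end{proof}

\subsection{Proof of Theorem~\ref{thm:heights}}
Part (1) follows from \eqref{eq:pairing} and Lemma~\ref{lem:green}.

For (2), let $C$ be the component of $x$. Let $F$ be the set of the other $n-1$ points of $C$ over $j(x)$, and let $B$ be the set of points of $C$ over $\{0,1728,\infty\}$. Riemann--Hurwitz gives $\#B=n+2-2g_H$. Since cusps and fibers have class zero,
\[
\pair xF=-\pair xx,\qquad \pair xB=\tfrac12\pair x{B_2}+\tfrac23\pair x{B_3}.
\]

Put $\widehat G_v=G_v+c_v/n\ge0$. Suppose that $j(x)\in D_{a,v}$. Then $x$ lies in one of the discs of Lemma~\ref{lem:discs}, which we identify with the unit disc. The coordinate $t$ of $x$ satisfies $|t|_v^e=|z_a(x)|_v/\rho_v$. On this disc $\widehat G_v(x,\cdot)$ is nonnegative and superharmonic, so it dominates the Green function of the disc with pole $x$. That function is $-\log|t-t'|_v$ at a finite place, and $-\log|(t-t')/(1-\bar tt')|$ at an infinite one.

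The point $t'=0$ lies in $B$, and the points $t'=\zeta t$ with $\zeta^e=1$, $\zeta\ne1$ lie in $F$. The sum of the disc's Green function over these $e$ points is at least $-e\log|t|_v$ at a finite place, and at least $-e\log|t|_v-\log e$ at an infinite one. Therefore
\[
\sum_{y\in F\cup B}\sum_v\widehat G_v(x,y)\ge\sum_a\sum_v\log^+\frac{\rho_v}{|z_a(x)|_v}-O(\log M)\ge3h(x)-O(\log M).
\]
By \eqref{eq:pairing}, the left side is at most
\[
\Bigl(2+\frac{\#B}n\Bigr)h(x)+\pair xx-\pair xB+O(\log M).
\]
Comparing the two bounds proves (2).\qed

\section{Generating series of heights}\label{sec:hecke}

Let $R\subset\Mat_2(\Zh)$ be an order of index $N>1$, and let $R^\times\subseteq H\subseteq\GL_2(\Zh)$. Put
\[
u=[H:R^\times],\qquad M=12N,\qquad t_0=N^{-1/2}.
\]
Give $\GL_2(\Af)$ the Haar measure $dg$ for which $R^\times$ has measure $1$. Let $\nu(g)\in\Q_{>0}$ generate the fractional ideal of $\det g$. Let $T_g$ be the Hecke correspondence on $X_H$ attached to $HgH$. For divisors $x$ and $y$, set
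\[
b_{x,y}(g)=\pair x{T_gy}/\deg T_g .
\]
This function is bounded, bi-invariant under $H$, and invariant under scalars. For a locally constant, compactly supported function $\varphi$ on $\Mat_2(\Af)$, and for $t>0$, define
\[
\Theta^{x,y}_\varphi(t)=\int_{\GL_2(\Af)}\varphi(g)\,b_{x,y}(g)\,e^{-2\pi\nu(g)t}\,dg.
\]

By a \textsf{lattice} we now mean a $\Zh$-module $L$ with $N\Mat_2(\Zh)\subseteq L\subseteq N^{-1}\Mat_2(\Zh)$. Its additive volume $\vol L$ is normalized by $\vol\Mat_2(\Zh)=1$. Its dual $L^\#$ is taken for the bilinear form $\det(g+g')-\det g-\det g'$. We write $\Theta_L$ for the series attached to the indicator function of $L$. For any family of functions $F_L$, we put
\[
F_L^*(t)=\vol(L)\,t^{-2}F_{L^\#}(1/t).
\]

\subsection{The functional equation}

\begin{prop}\label{prop:fe}\hfill
\begin{enumerate}
\item For every lattice $L$, we have $\Theta_L+\Theta_L^*=0$.
\item If $D$ is a divisor defined over $\Q$, then $\int_0^\infty\Theta^{D,D}_\varphi(t)\,dt=0$ for every $\varphi$.
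\end{enumerate}
\end{prop}

\begin{proof}
As a Hecke module, $\Pic^0(\ov X_H)\otimes\mathbb C$ is a sum of copies of finitely many modules $\pi_f^H$, where $f$ is a newform of weight $2$ and trivial character. The corresponding isotypic factor of the Jacobian is isogenous over $\Q$ to a power of the modular abelian variety $A_f$; see \cite[\S3.2]{YZZ}. Thus $b_{x,y}$ is a finite sum of matrix coefficients of the representations $\pi_f$.

Let $b$ be one such coefficient, and put $Z(z,\varphi)=\int\varphi\,b\,\nu^{-z}dg$. By the local theory of Godement and Jacquet \cite[Thm.~3.3]{GJ}, $Z(z,\varphi)$ is $L(f,z)$ times a Laurent polynomial in finitely many $p^{-z}$. Their local functional equations, together with the functional equation of $L(f,z)$, give
\[
(2\pi)^{-z}\Gamma(z)Z(z,\varphi)=-(2\pi)^{z-2}\Gamma(2-z)Z(2-z,\widehat\varphi).
\]
The sign is the archimedean root number in weight $2$. We have also used that $b(g^{-1})$ is the value of $b$ at the adjugate of $g$, which accounts for our choice of bilinear form.

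The left side is the Mellin transform of the contribution of $b$ to $\Theta_\varphi$. It is entire and decays rapidly in vertical strips. Since $\widehat{1_L}=\vol(L)1_{L^\#}$, Mellin inversion proves (1).

The integral in (2) is a sum of terms $Z(1,\varphi)/2\pi$, each a multiple of some $L(f,1)$. If $L(f,1)\ne0$, then $A_f(\Q)$ is finite, by Kolyvagin--Logachev~\cite{KL} and Kato \cite[Cor.~14.3]{Kat}. In that case the $f$-component of $[D]$ is zero. So every term vanishes.
\end{proof}

\subsection{Positivity}
Let $x$ and $y$ be noncuspidal points, with $x$ non-CM. Assume that either $y=x$, or the underlying curves are not isogenous. Let $h\ge\max\{1,h(x),h(y)\}$. Put $s_{xy}=\pair xx$ if $y=x$, and $s_{xy}=0$ otherwise.

The point $x$ occurs in $T_gy$ only when $y=x$ and $g\in\Q^\times H$. Let $\nu_0(g)$ be the value of $\nu$ on a primitive integral multiple of $g$. The points of $T_gy$ are $\nu_0(g)$-isogenous to $y$, so they have height $O(h+\log\nu_0(g))$. By Theorem~\ref{thm:heights}(1), we can write
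\begin{equation}\label{eq:decomp}
b_{x,y}=s_{xy}1_{\Q^\times H}+\eta-\iota,\qquad \iota\ge0,\qquad \eta(g)=C_1\frac{h+\log N+\log\nu_0(g)}n,
\end{equation}
where $C_1$ is a large absolute constant. When $y=x$ we instead set $\eta=\iota=0$ on $\Q^\times H$. Both $\eta$ and $\iota$ are bi-invariant under $\Q^\times H$.

Let $S_L(t)$, $A_L(t)$ and $J_L(t)$ be the integrals over $L$, against $e^{-2\pi\nu t}dg$, of $1_{\Q^\times H}$, $\eta$ and $\iota$ respectively. All three are nonnegative, and $\Theta_L=s_{xy}S_L+A_L-J_L$.

\begin{prop}\label{prop:positivity}
We have $n\ge N^{1-o(1)}/u$. There is a number $\delta=N^{o(1)}uh$ such that, for every lattice $L\subseteq R$,
\begin{align}
A_L^*(t)&\le\delta&&(0<t\le1),\label{eq:Astar}\\
J_L(t)+J_L^*(t)&\le2\delta+s_{xy}\bigl(S_L(t)+S_L^*(t)\bigr)&&(t_0\le t\le1).\label{eq:key}
\end{align}
\end{prop}

\begin{proof}
The quotient of a local order by its radical is $\F_p$, $\F_p\times\F_p$, $\F_{p^2}$ or $\Mat_2(\F_p)$. So the units make up at least a quarter of its additive volume, and $[\GL_2(\Zh):R^\times]\ge4^{-\omega(N)}N$. As $\det H$ contains the squares, $X_H$ has at most $2^{\omega(N)+1}$ components. This gives the bound for $n$.

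At $p\mid N$, the measure $dg$ is $|\det g|_p^{-2}/\vol(R_p^\times)$ times the additive measure. Away from $N$, the integral matrices with $\nu\le Y$ have measure at most $\sum_{a\le Y}\sigma_1(a)\le Y^2$. Summing over the $N$-part of $\nu$, we see that for any lattice $L$ the set $\{g\in L:\nu(g)\le Y\}$ has measure at most
\[
4^{\omega(N)}N\vol(L)Y^2.
\]
Moreover $\nu_0\le N^2\nu$ on $L$. Partial summation now gives $A_L(t)\le\delta\vol(L)t^{-2}$ for all lattices $L$ and all $t\ge1/N$, with $\delta$ as claimed.

Applied to $L^\#$, this is \eqref{eq:Astar}. If $L\subseteq R$ and $t\ge t_0$, it gives $A_L(t)\le\delta$. Then \eqref{eq:key} follows from Proposition~\ref{prop:fe}(1).
\end{proof}

Put $\theta(t)=\sum_{c\ge1}e^{-2\pi c^2t}$. Then $\theta(t)\le t^{-1/2}$ for all $t$, and $\theta(t)\gg t^{-1/2}$ for $t\le1$.

\begin{cor}\label{cor:pairs}
If $y\neq x$, then $\pair xy\ge-O(\delta N^{-1/4})$.
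\end{cor}

\begin{proof}
The sets $cR^\times$, for integers $c\ge1$, are disjoint subsets of $R$ on which $\iota=\iota(1)$. Hence $\iota(1)\theta(t_0)\le J_R(t_0)\le2\delta$. Finally, $\pair xy\ge-\iota(1)$.
\end{proof}

\section{Elliptic curves with non-isogenous conjugates}\label{sec:rings}

This section is devoted to the following theorem.

\begin{thm}\label{thm:ring}
Let $E$ be a non-CM elliptic curve over a number field $k$ of degree $r$, with $k_E=k$.
\begin{enumerate}
\item $N(E/k)\ll_\eps r^{4+\eps}$ for every $\eps>0$.
\item If the image of $\Gamma_k$ in $\PGL_2(\Z/m\Z)$ has order $u$, then $m\ll r^2+u^5$.
\end{enumerate}
\end{thm}

\subsection{The two cases}
We prove both parts at once. Fix a basis of $TE$.

In case (1), take $R=R(E/k)$ and $H=R^\times$, so that $u=1$. Assume that $r\le N^{1/4-\eps}$ for a fixed small $\eps>0$.

In case (2), take $R=\Zh+m\Mat_2(\Zh)$, so that $N=m^3$. Let $H$ be generated by $R^\times$ and the image of $\Gamma_k$; then $[H:R^\times]=u$. Assume that $r\le m^{1/2}$ and $u\le m^{1/5}$, and put $\eps=1/60$.

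In each case it suffices to reach a contradiction for large $N$. The symbol $o(\cdot)$ refers to $N\to\infty$.

The curve $E$ gives a $k$-point of $X_H$. Let $D$ be the sum of its $r$ conjugates. These are pairwise non-isogenous because $k_E=k$, so \S\ref{sec:hecke} applies to every pair $x,y\in D$. The numbers $s=\pair xx$ and $h=\max\{\log1728,h(x)\}$ do not depend on $x\in D$. In both cases $ru\le N^{1/4-\eps}$, and so
\begin{equation}\label{eq:small}
r\delta N^{-1/4}=o(h).
\end{equation}

We record the size of the terms $S_L$ and $S_L^*$. Each coset $cH$ has measure $u$, so $S_L(t)\le ut^{-1/2}$ for $L\subseteq R$. In particular
\[
\vartheta(t):=S_R(t)=\sum_{c\ge1}f(c)e^{-2\pi c^2t},
\]
where $f(c)\in[1,u]$ is the measure of $R\cap cH$.

In case (1), $cH$ meets $R^\#$ only if $c\in R^\#$, which forces $2c\in\Z$. Thus $S_R^*(t)\ll1/N$ for $t\le1$.

In case (2) we also use the lattices $L_a=a\Zh+m\Mat_2(\Zh)$ for $a\mid m$. Their duals lie in $m^{-1}\Mat_2(\Zh)$. Hence, for $t\ge t_0$,
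\[
S_{L_a}^*(t)\le m^{-3}t^{-2}\,u\,\theta\bigl(1/(m^2t)\bigr)\le um^{-1/2}t^{-1/2}.
\]

In both cases \eqref{eq:key} therefore gives
\begin{equation}\label{eq:J}
J_R(t)\le2\delta+(1+o(1))\,s_{xy}\,\vartheta(t)\qquad(t_0\le t\le1).
\end{equation}

\subsection{A lower bound for the N\'eron--Tate height}

\begin{lemma}\label{lem:elliptic}
For $x\in D$ and $e=2,3$, we have $\pair x{B_e}\ge-o(h)$.
\end{lemma}

\begin{proof}
Let $E_\zeta$ be the elliptic curve with an automorphism $\zeta$ of order $2e$. The points of $B_e$ are the pairs $(E_\zeta,\alpha)$ with $\gamma=\alpha^{-1}\zeta\alpha\in H$. Each such $\gamma$ is regular modulo every integer, so its centralizer is $\Zh[\gamma]$.

In case (1) we have $\Zh[\gamma]^\times\subseteq H$, so the point is determined by the $R^\times$-conjugacy class of $\gamma$. We count these classes locally. There is one at each $p\nmid N$. For $\gamma,\gamma'\in R_p$ with the same characteristic polynomial, put $\bar\gamma=\tr\gamma-\gamma$ and
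\[
w=1+(\gamma'-\gamma)(\gamma-\bar\gamma)^{-1}.
\]
Then $\gamma'w=w\gamma$, and $(\gamma-\bar\gamma)^2$ is $-4$ or $-3$. For $p\ge5$, the element $w$ is a unit of $R_p$ as soon as $\gamma\equiv\gamma'$ modulo the radical. This leaves at most four classes when $p\mid N$. For $p\le3$, it is a unit as soon as $\gamma\equiv\gamma'\pmod{12pR_p}$. Thus $\deg B_e\ll4^{\omega(N)}$, and Corollary~\ref{cor:pairs} gives the claim.

In case (2), pull $B_e$ back to $X_{R^\times}$ and group its points according to $\gamma\bmod m$. Since $\det\gamma=1$, there are at most $2^{\omega(m)+1}u$ groups. Put $R_\gamma=\Zh[\gamma]+m\Mat_2(\Zh)$, an order of index $m^2$. The group belonging to $\gamma$ is one $R_\gamma^\times$-orbit, with each point counted $e$ times. It is therefore the pullback of a single CM point of $X_{R_\gamma^\times}$. Apply the projection formula, and Corollary~\ref{cor:pairs} for the order $R_\gamma$. This gives
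\[
\pair x{B_e}\ge-m^{-1/2+o(1)}uh=-o(h).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:large}
For large $N$, we have $s\ge h/200$.
\end{lemma}

\begin{proof}
By Abramovich~\cite{Abr}, a component of $X_H$ has gonality at least $7n/800$. The gonality is at most $g_H+1$, so $(2g_H-2)/n\ge1/100$ for large $N$. Theorem~\ref{thm:heights}(2) and Lemma~\ref{lem:elliptic} give
\[
s\ge(1/100-o(1))h-O(\log N).
\]
This proves the lemma when $h\ge N^{\eps/2}$.

For smaller $h$ we use a congruence argument in the manner of Dobrowolski~\cite{Dob}. Let $\ell\nmid M$ be prime. The reduction of $D$ modulo $\ell$ is fixed by Frobenius. By the Eichler--Shimura relation, it is therefore contained in the reduction of $T_\ell D$. The two divisors are disjoint in characteristic $0$, so $i_\ell(D,T_\ell D)\ge r\log\ell$.

By Theorem~\ref{thm:heights}(1), the integral of $\iota$ over $\{g\in R:\nu(g)=\ell\}$, summed over $x,y\in D$, is then at least $r\log\ell$. Sum over $\ell\le\sqrt N$ and use \eqref{eq:J} at $t=t_0$. We obtain
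\[
r\sqrt N\ll r^2\delta+rsuN^{1/4}.
\]
Since $ru\le N^{1/4-\eps}$, either $h\gg N^{1/4}$ or $s\gg N^\eps$. So if $h<N^{\eps/2}$, then $s\ge h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ring}}
In case (1), let $R'=R$. In case (2), let $R'$ be the set of elements of $R$ that are invertible modulo $m$. Let $\varphi$ be the indicator function of $R'$. In case (2) we have $\varphi=\sum_{a\mid m}\mu(a)1_{L_a}$, where $\mu$ is the M\"obius function. We claim that
\begin{equation}\label{eq:goal}
\int_0^\infty\Theta_\varphi^{x,y}(t)\,dt\ge\frac{s_{xy}}{100}-O(\delta N^{-1/4})\qquad(x,y\in D).
\end{equation}
Granting this, sum over all pairs. Proposition~\ref{prop:fe}(2) gives $s\ll r\delta N^{-1/4}$. This contradicts \eqref{eq:small} and Lemma~\ref{lem:large}. It remains to prove \eqref{eq:goal}.

\smallskip
\textbf{The range $t\le t_0$.}
In case (1), Proposition~\ref{prop:fe}(1) and \eqref{eq:Astar} give
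\[
\Theta_R(t)=J_R^*(t)-A_R^*(t)-s_{xy}S_R^*(t)\ge-\delta-O(s_{xy}/N).
\]
In case (2), let $L=L_a$. We have $\nu\ge m^{-2}$ on $L^\#$. By the functional equation, \eqref{eq:Astar} and \eqref{eq:key},
\begin{align*}
\int_0^{t_0}|\Theta_L(t)|\,dt&\le\vol(L)\int_{L^\#}|b_{x,y}|\,\frac{e^{-2\pi\nu/t_0}}{2\pi\nu}\,dg\\
&\le m^2t_0^2\,\bigl(J_L^*+A_L^*+s_{xy}S_L^*\bigr)(t_0)\ll\frac{\delta+s_{xy}um^{3/4}}m.
\end{align*}
There are $m^{o(1)}$ values of $a$, and $u\le m^{1/5}$. In both cases we conclude that
\begin{equation}\label{eq:low}
\int_0^{t_0}\Theta_\varphi(t)\,dt\ge-O(\delta N^{-1/4})-o(1)\,s_{xy}.
\end{equation}

\smallskip
\textbf{The range $t\ge t_0$.}
Call $g\in R'$ primitive if it lies in no $pR$. Let $I(\nu)\ge0$ be the integral of $\iota$ over the primitive $g\in R'$ with $\nu(g)=\nu$. Let $\theta_1$ be $\theta$ in case (1), and the part of $\theta$ with $\gcd(c,m)=1$ in case (2). Every element of $R'\cap\GL_2(\Af)$ is uniquely a positive integer times a primitive element. So \eqref{eq:decomp} gives
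\begin{equation}\label{eq:primal}
\Theta_\varphi(t)\ge s_{xy}\theta_1(t)-\sum_{\nu\ge1}I(\nu)\theta_1(\nu t).
\end{equation}
We also have
\begin{equation}\label{eq:IJ}
\sum_{\nu\ge1}I(\nu)\vartheta(\nu t)\le J_R(t).
\end{equation}
In case (1) this is an equality. In case (2), consider for each integer $c\ge1$ the elements of $R$ that lie in $cH$ at the primes dividing $m$, and are $c$ times a primitive matrix at the other primes. These sets are disjoint. By the invariance of $\iota$, the $c$-th set contributes $f(c)\sum_\nu I(\nu)e^{-2\pi c^2\nu t}$ to $J_R(t)$. This proves \eqref{eq:IJ}.

Treating $\nu t_0\le1$ and $\nu t_0>1$ separately, one checks that
\[
\int_{t_0}^\infty\theta(\nu t)\,dt\ll(t_0/\nu)^{1/2}\,\theta(\nu t_0).
\]
Since $\theta_1\le\theta\le\vartheta$, inequalities \eqref{eq:IJ} and \eqref{eq:J} show that, for every $Y\ge1$,
\begin{equation}\label{eq:tail}
\sum_{\nu\ge Y}I(\nu)\int_{t_0}^\infty\theta_1(\nu t)\,dt\ll Y^{-1/2}\bigl(\delta N^{-1/4}+s_{xy}u\bigr).
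\end{equation}
If $x\ne y$, take $Y=1$. Together with \eqref{eq:low} and \eqref{eq:primal}, this proves \eqref{eq:goal}.

\smallskip
\textbf{The diagonal terms.}
Let $x=y$. Then $I(1)=0$, because $\iota$ vanishes on $R^\times$. Put $\kappa=\int_0^\infty\theta_1(t)\,dt\ge1/2\pi$. We know that $\delta N^{-1/4}=o(s)$. Take $Y=C_2u^2$, with $C_2$ a large absolute constant. Then the sum in \eqref{eq:tail} is at most $\kappa s/20$.

To treat $\nu<Y$, let $t_1$ minimize $t^{3/4}\vartheta(t)$ on $[t_0,1]$. Then
\[
t_1^{1/4}\ll t_1^{3/4}\vartheta(t_1)\le t_0^{3/4}\vartheta(t_0)\le ut_0^{1/4},
\]
so $t_1\ll u^4t_0$. In both cases $u\le N^{1/15}$. It follows that
\[
Yt_1\ll u^6N^{-1/2}=o(1),\qquad \delta/\vartheta(t_1)\ll u^3N^{-1/4+o(1)}h=o(s).
\]
By minimality, $\vartheta(\nu t_1)\ge\nu^{-3/4}\vartheta(t_1)$ for $1\le\nu<Y$. Now \eqref{eq:IJ} and \eqref{eq:J} at $t=t_1$ give
\[
\sum_{\nu<Y}I(\nu)\nu^{-3/4}\le(1+o(1))s.
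\]
Only $\nu\ge2$ contributes, so $\sum_{\nu<Y}I(\nu)/\nu\le(2^{-1/4}+o(1))s$. Integrating \eqref{eq:primal}, we obtain
\[
\int_{t_0}^\infty\Theta_\varphi(t)\,dt\ge\kappa s\Bigl(1-2^{-1/4}-\frac1{20}-o(1)\Bigr)\ge\frac s{20\pi}.
\]
With \eqref{eq:low}, this proves \eqref{eq:goal} and the theorem.\qed

\section{Polynomial uniform bounds}\label{sec:final}

To pass from $k_E$ to $k$ we need the following consequence of Theorem~\ref{thm:ring}.

\begin{thm}\label{thm:toric}
Let $E$ be a non-CM elliptic curve over a number field $k$ of degree $r$. Suppose that $k$ contains no quadratic extension of $k_E$. Then every toric level of $E/k$ is $O(r^{162})$.
\end{thm}

Write $\Gamma=\Gamma_{k_E}$. The subgroup $\Gamma_k$ has index at most $r$ in $\Gamma$. By hypothesis, every homomorphism from $\Gamma$ to a finite abelian group that kills $\Gamma_k$ has image of odd order.

\subsection{Descending the isogeny class}

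\begin{lemma}\label{lem:descent}
There are an elliptic curve $E_0/k_E$ and a $\Gamma_k$-stable cyclic subgroup $K\subset E_0$, of order $d_0\ll r^{135/2}$, such that $E$ is a quadratic twist of $E_0/K$ over $k$.
\end{lemma}

\begin{proof}
We use the trees of Elkies~\cite{Elk}. For $\sigma\in\Gamma$, composing $\sigma$ with an isogeny $E^\sigma\to E$ gives an element of $\GL(VE)/\Q^\times$. Thus $\Gamma$ acts on the tree of lattices in each $V_pE$. The restricted product of the vertex sets parametrizes, equivariantly, the curves over $\Qbar$ isogenous to $E$.

In each tree, the vertex of $E$ has finite orbit, and $\Gamma$ fixes the center of this orbit. If the center is the midpoint of an edge, then $\Gamma_k$ does not invert that edge, because it fixes a vertex. By hypothesis, neither does $\Gamma$. So $\Gamma$ fixes a vertex. Choose the fixed vertex closest to that of $E$; for almost all $p$ the two coincide.

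These vertices define a curve $E_0$ with $j(E_0)\in k_E$, and we choose a model over $k_E$. The kernel $K$ of the cyclic isogeny $E_0\to E$ is stable under $\Gamma_k$. Let $d_0$ be its order.

Let $p\mid d_0$. The $\Gamma$-orbit of the subgroup $K[p]$ has more than one element, by the choice of vertex. It does not have exactly two, by hypothesis. So for Haar-random $\sigma,\tau\in\Gamma$, the subgroups $K[p]$, $\sigma K[p]$, $\tau K[p]$ are distinct with probability at least $2/9$. When they are distinct, any automorphism preserving $K$, $\sigma K$ and $\tau K$ is scalar modulo $p^{v_p(d_0)}$.

Averaging with the weights $v_p(d_0)\log p$, we find $\sigma$ and $\tau$ such that
\[
\Gamma_k\cap\sigma\Gamma_k\sigma^{-1}\cap\tau\Gamma_k\tau^{-1}
\]
acts by scalars on the $m$-torsion of $E_0$, for some $m\ge d_0^{2/9}$. This subgroup has index at most $r^3$. Theorem~\ref{thm:ring}(2), applied to $E_0/k_E$, gives $m\ll r^{15}$.
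\end{proof}

\subsection{Proof of Theorem~\ref{thm:toric}}
Identify $VE$ with $VE_0$. The two actions of $\Gamma_k$ agree up to sign. Each of $\End TE$ and $\End TE_0$ contains $d_0$ times the other. Rescaling a regular element therefore shows that, if $n$ is a toric level of $E/k$, then $n/\gcd(n,d_0^2)$ is a toric level of $E_0/k$. By Lemma~\ref{lem:descent}, it suffices to prove that a toric level $n$ of $E_0/k$ is $O(r^{27})$.

Let $x$ be a regular element modulo $n$ that commutes with $\Gamma_k$. Put $x_\sigma=\sigma x\sigma^{-1}$ for $\sigma\in\Gamma$. For $p^a\,\|\,n$, let $c\le a$ be maximal such that $\Gamma$ normalizes $\Z[x]$ modulo $p^c$. Put $n'=\prod p^c$. We bound $n/n'$ and $n'$ in turn.

Suppose that $c<a$. At least half of the $\sigma\in\Gamma$ fail to normalize $\Z[x]$ modulo $p^{c+1}$, and for these $[x,x_\sigma]\not\equiv0\pmod{p^{c+1}}$. An element of $\Gamma_k\cap\sigma\Gamma_k\sigma^{-1}$ acts modulo $p^a$ as some $\alpha+\beta x$, and it commutes with $x_\sigma$. Hence $p^{a-c}\mid\beta$. Averaging as before, we find a subgroup of index at most $r^2$ that acts by scalars modulo some $m\ge(n/n')^{1/2}$. Theorem~\ref{thm:ring}(2) gives $n/n'\ll r^{20}$.

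Now work modulo $p^c$, and write $x_\sigma=\alpha(\sigma)+\lambda(\sigma)x$. The character $\lambda$ kills $\Gamma_k$, so it has odd order.

If $p=2$, then $\lambda=1$. So $\alpha$ is a homomorphism to a $2$-group that kills $\Gamma_k$, and it vanishes too. Thus $\Gamma$ commutes with $x$ modulo $p^c$.

If $p$ is odd, we may assume that $\tr x=0$. Then $x_\sigma=\lambda(\sigma)x$ and $(\lambda(\sigma)^2-1)\det x=0$. Each $\lambda(\sigma)+1$ is a unit, because $\lambda$ has odd order. Let $p^e$, with $e\le c$, generate the ideal spanned by the elements $\lambda(\sigma)-1$. Then $\Gamma$ commutes with $x$ modulo $p^e$. Moreover $x^2\equiv0$ modulo $p^{c-e}$, so the kernel of $x$ modulo $p^{c-e}$ is a $\Gamma$-stable cyclic subgroup of order $p^{c-e}$.

For odd $p$, the $p$-part of $N(E_0/k_E)$ is therefore at least $\max\{p^{2e},p^{c-e}\}\ge p^{2c/3}$. For $p=2$ it is at least $p^{2c}$. By Theorem~\ref{thm:ring}(1),
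\[
n'\le N(E_0/k_E)^{3/2}\ll r^7.
\]
Hence $n\ll r^{27}$.\qed

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:minimal}}
For every surface $Y$, the group $\Br Y/\Br_1Y$ embeds in $(\Br\ov Y)^{\Gamma_k}$. For a split K3 surface $X$ we have $H^1(k,\Pic\ov X)=0$, so $\Br_1X=\Br_0X$.

Theorem~\ref{thm:minimal} now follows from Theorem~\ref{thm:ring}(1), Lemma~\ref{lem:abelian} and Proposition~\ref{prop:brauer}(2).

For Theorem~\ref{thm:main}, note that $k_E$ depends only on the isogeny class. So Theorem~\ref{thm:toric} applies to every curve $k$-isogenous to $E$. Lemma~\ref{lem:abelian} gives \textbf{(EC)}, with $n\ll r^{324}$. By Proposition~\ref{prop:brauer}(1), the group $(\Br\ov Y)^{\Gamma_k}\subseteq(\Q/\Z)^3$ has exponent $O(r^{162})$, hence order $O(r^{486})$. This gives \textbf{(K3)} and \textbf{(Ab)}.\qed

\end{document}
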